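\documentclass[reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{\sc A short proof of the reconstruction of slices of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandenburg, Curtis, Giardino, Meroni and Padrol showed that hyperplane slices of cubes with isomorphic graphs are combinatorially equivalent. We give a short proof of their theorem. It starts from the observation that a face of a cube slice contains all common neighbors of any two of its non-adjacent vertices.
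\end{abstract}

\section{Introduction}

The graph of a $3$-polytope tells us all of its faces~\cite{Whitney}. From dimension $4$ on, it may not even tell us the dimension: the $5$-simplex and the cyclic $4$-polytope with six vertices both have graph $K_6$.

Positive results in higher dimensions therefore need extra hypotheses. The model is the theorem of Blind and Mani~\cite{BlindMani} that simple polytopes can be reconstructed from their graphs, for which Kalai found a short proof~\cite{Kalai}. Joswig~\cite{Joswig} adapted Kalai's argument to arbitrary polytopes whose vertex figures are supplied along with the graph. Another option, formalized by Pineda-Villavicencio and Schr\"oter~\cite{PVS}, is to compare polytopes only inside a fixed family $\mathcal P$. In the terminology of~\cite{BCGMP}, a polytope $P\in\mathcal P$ with graph $G(P)$ is
\begin{enumerate}
\item \emph{class reconstructible} if every $P'\in\mathcal P$ with $G(P')\cong G(P)$ is combinatorially equivalent to $P$;
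\item \emph{labeled class reconstructible} if, for every $P'\in\mathcal P$, each isomorphism $G(P)\to G(P')$ extends to an isomorphism of face lattices.
\end{enumerate}
Neither notion assumes that $P$ and $P'$ have the same dimension.

After classifying hyperplane slices of low-dimensional cubes, Brandenburg and Meroni asked whether all such slices are determined by their graphs~\cite[Question~1]{BraMer}. Brandenburg, Curtis, Giardino, Meroni and Padrol proved that they are.

\begin{theorem}[\cite{BCGMP}]\label{thm:main}
Cube slices are class reconstructible: two slices of cubes, of any dimensions, are combinatorially equivalent as soon as their graphs are isomorphic.
\end{theorem}

The proof in~\cite{BCGMP} perturbs the hyperplane, and sets aside products of hypersimplices and cubes in order to find the dimension. It then studies triangles, two kinds of quadrilaterals, and pentagons one after another, and it finds the largest cube factor of the slice by comparing two counts of $2$-faces. It ends with Joswig's theorem and Gr\"unbaum's classification of polytopes with few facets.

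We replace these steps by one lemma on common neighbors (Lemma~\ref{lem:convex}) and three tests carried out around a single vertex. The first test recognizes simple vertices without knowing the dimension. The second is one rule for $2$-faces of all sizes. The third reads off the cube factor by checking whether a small graph is regular. Besides textbook facts about polytopes, we use only the Blind--Mani theorem and the unique factorization of graphs, both stated in Section~\ref{sec:prelim}.

Several ideas come from earlier work. From~\cite{BCGMP} we take the plan of recovering vertex figures from short cycles, the description of the edges at a vertex of the cube, the use of $P_3^*$-convexity to rule out false pentagons, and the remark that an edge imitating a cube direction requires two dominant coefficients. We reprove everything that we need of this. Short induced cycles were used to detect $2$-faces of simple polytopes by Pfeifle, Pilaud and Santos~\cite{PPS}. Truncation appears as a reconstruction tool in the work of Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost~\cite{DNPUY}.

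\paragraph{Paper overview.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} proves the lemma on common neighbors and lists the neighbors of a non-simple vertex. The first two tests are in Section~\ref{sec:recognize}. Section~\ref{sec:reconstruction} contains the third test and the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:future} comments on the scope of the method.

\paragraph{Usage of Large Language Models.} This note, including its proofs, was written by a large language model. No argument relies on a computer calculation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and graphs}

We refer to~\cite{Ziegler} for background. We write $P\cong P'$ for combinatorial equivalence and $x\sim y$ for adjacency in $G(P)$. The graph $G(P)$ is connected, and the graph of each face is an induced subgraph of it.

Every vertex of an $n$-polytope has degree at least $n$ and lies in at least $n$ facets. Equality holds in one of these bounds exactly when it holds in the other, and the vertex is then called \emph{simple}. Any two edges at a simple vertex lie in a common $2$-face. A polytope is \emph{simple} if all its vertices are.

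\begin{theorem}[\cite{BlindMani,Kalai}]\label{thm:BM}
Every isomorphism between the graphs of two simple polytopes extends to an isomorphism of their face lattices.
\end{theorem}

To \emph{truncate} a vertex $v$ is to cut it off by a hyperplane passing close to it. This creates one new facet, the \emph{vertex figure} at $v$, which has one vertex on each edge at $v$.

\subsection{Cartesian products}

The graph of a product of polytopes is the Cartesian product of their graphs: $G(P\times Q)=G(P)\cart G(Q)$. Sabidussi and Vizing proved that a finite connected graph factors into $\cart$-prime graphs in only one way, up to order and isomorphism. We need the resulting cancellation law.

\begin{theorem}[\cite{Sabidussi,Vizing}]\label{thm:cancel}
If $\Gamma$, $\Gamma'$ and $\Lambda$ are finite connected graphs with $\Gamma\cart\Lambda\cong\Gamma'\cart\Lambda$, then $\Gamma\cong\Gamma'$.
\end{theorem}

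\subsection{Slices}

A \emph{cube slice} is a $(d-1)$-dimensional polytope of the form
\[
P=[0,1]^d\cap H,\qquad H=\{x\in\R^d \mid \langle u,x\rangle=t\},\qquad u\neq\zero .
\]
From now on, $P$ is such a slice and $c$ is the number of zero entries of $u$. We write $\supp(x)=\{k\mid x_k\neq0\}$.

The faces of $P$ are the intersections of $H$ with the faces of the cube. A vertex of $P$ with a coordinate strictly between $0$ and $1$ satisfies at most $d-1$ of the inequalities of the cube with equality, so it lies in at most $d-1$ facets of $P$. Hence \emph{every vertex of $P$ outside $\{0,1\}^d$ is simple}.

\section{The structure of cube slices}\label{sec:structure}

\subsection{Edges and common neighbors}

For distinct vertices $x,y$ of $P$, put
\[
D(x,y)=\{k \mid x_k\neq y_k \text{ or } 0<x_k<1\}.
\]
Thus $k\notin D(x,y)$ means $x_k=y_k\in\{0,1\}$. The smallest face of $P$ containing $x$ and $y$ is
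\[
F(x,y)=\{z\in P\mid z_k=x_k \text{ for all } k\notin D(x,y)\}.
\]

\begin{lemma}\label{lem:edge}
Distinct vertices $x,y$ are adjacent if and only if either $|D(x,y)|=1$, or $|D(x,y)|=2$ and $u_k\ne0$ for some $k\in D(x,y)$.
\end{lemma}

\begin{proof}
The midpoint of $x$ and $y$ has all its coordinates in $D(x,y)$ strictly between $0$ and $1$. So $F(x,y)$ has dimension $|D(x,y)|$ if $u$ vanishes on $D(x,y)$, and dimension $|D(x,y)|-1$ otherwise. This dimension is positive, and it equals $1$ exactly when $x\sim y$.
\end{proof}

\begin{lemma}\label{lem:convex}
If a face of $P$ contains two distinct non-adjacent vertices $x$ and $y$, then it contains all their common neighbors.
\end{lemma}

\begin{proof}
Suppose that a common neighbor $z$ lies outside $F(x,y)$, so that $z_k\neq x_k=y_k$ for some $k\notin D(x,y)$. Each of $D(x,z)$ and $D(y,z)$ consists of $k$ and at most one further index, and their union contains $D(x,y)$. Hence $|D(x,y)|\le 2$. As $x\not\sim y$, Lemma~\ref{lem:edge} gives $D(x,y)=\{i,j\}$ with $u_i=u_j=0$, where, say, $D(x,z)=\{i,k\}$. Now $0=\langle u,x-z\rangle=u_k(x_k-z_k)$ forces $u_k=0$. So $u$ vanishes on the two-element set $D(x,z)$, which contradicts $x\sim z$.
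\end{proof}

\subsection{Non-simple vertices}

A non-simple vertex $v$ of $P$ lies in $\{0,1\}^d$. Whenever we study one, we apply reflections $x_k\mapsto1-x_k$ to arrange that $v=\zero$ and $t=0$. This changes only the signs of the entries of $u$. Set
\[
A=\{i\mid u_i>0\},\qquad B=\{j\mid u_j<0\},\qquad C=\{k\mid u_k=0\},
\]
of cardinalities $a$, $b$ and $c$. Replacing $u$ by $-u$ exchanges the roles of $A$ and $B$. For $i\in A$ and $j\in B$, the square spanned by $e_i$ and $e_j$ meets $H$ in the edge of $P$ from $\zero$ to
\[
y_{ij}=\frac{|u_j|\,e_i+|u_i|\,e_j}{\max(|u_i|,|u_j|)} .
\]
Note that the $i$-th coordinate of $y_{ij}$ equals $1$ if $|u_i|\le|u_j|$.

\begin{lemma}\label{lem:local}
Let $v=\zero$ be a non-simple vertex of $P$.
\begin{enumerate}
\item[(i)] The neighbors of $v$ are the $e_k$ with $k\in C$ and the $y_{ij}$ with $i\in A$, $j\in B$. Moreover, $a,b\ge2$.
\item[(ii)] Each of these $e_k$ is non-simple, and $y_{ij}$ is non-simple if and only if $|u_i|=|u_j|$, that is, $y_{ij}=e_i+e_j$.
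\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $D(\zero,x)=\supp(x)$. By Lemma~\ref{lem:edge} and the equation $\langle u,x\rangle=0$, a neighbor $x$ of $\zero$ is supported on one index in $C$, or on one index in $A$ and one in $B$. This gives the list. Since $v$ is non-simple, $ab+c>d-1=a+b+c-1$, that is, $(a-1)(b-1)>0$. As $u\neq\zero$, it follows that $a,b\geq 2$.

(ii) For $k\in C$, the reflection $x_k\mapsto 1-x_k$ is a symmetry of $P$ taking $\zero$ to $e_k$. If $|u_i|=|u_j|$, then $(x_i,x_j)\mapsto(1-x_j,1-x_i)$ is a symmetry of $P$ taking $\zero$ to $y_{ij}$. If $|u_i|\ne|u_j|$, then $y_{ij}\notin\{0,1\}^d$, so it is simple.
\end{proof}

\section{Recognizing simple vertices and 2-faces from the graph}\label{sec:recognize}

\subsection{Simple vertices}

\begin{proposition}\label{prop:simple}
A vertex $v$ of $P$ is non-simple if and only if it has a neighbor of smaller degree, or three of its neighbors induce a path. In particular, isomorphisms between graphs of cube slices preserve simplicity of vertices.
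\end{proposition}

\begin{proof}
Let $v$ be simple. Then no vertex has smaller degree. Suppose that $v$ has distinct neighbors $x,z,y$ with $x\sim z\sim y$ and $x\not\sim y$. The $2$-face containing the edges $[v,x]$ and $[v,y]$ contains $z$ by Lemma~\ref{lem:convex}. So $v$ has three neighbors in a polygon, which is impossible.

Let $v=\zero$ be non-simple. If some $y_{ij}$ is simple, then it has smaller degree than $v$. Otherwise $y_{ij}=e_i+e_j$ for all $i\in A$ and $j\in B$. Choose $i\neq i'$ in $A$ and $j\neq j'$ in $B$. By Lemma~\ref{lem:edge}, the vertices $y_{ij},y_{ij'},y_{i'j'}$ induce a path.
\end{proof}

\subsection{Two-dimensional faces}

Call a cycle of $G(P)$ \emph{convex} if it is induced and contains all common neighbors of any two of its non-adjacent vertices. This is the $P_3^*$-convexity of~\cite{ASS}. By Lemma~\ref{lem:convex}, the boundary of every $2$-face is a convex cycle.

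\begin{definition}\label{def:link}
Let $v$ be a non-simple vertex. Two neighbors $w\neq w'$ of $v$ are \emph{linked} if $w,v,w'$ are consecutive on a convex cycle of length at most $3+s$, where $s\in\{0,1,2\}$ is the number of simple vertices among $w$ and $w'$. Let $L(v)$ be the graph on the neighbors of $v$ whose edges are the linked pairs.
\end{definition}

By Proposition~\ref{prop:simple}, $L(v)$ is determined by $G(P)$ and $v$.

\begin{proposition}\label{prop:link}
Let $v=\zero$ be non-simple. Two distinct neighbors $w=y_{ij}$ and $w'=y_{i'j'}$ are linked if and only if $i=i'$ or $j=j'$. Thus the $y_{ij}$ induce a copy of $K_a\cart K_b$ in $L(v)$.
\end{proposition}

\begin{proof}
$(\Leftarrow)$ By symmetry, assume that $i=i'$. The face $F=\{x\in P\mid\supp(x)\subseteq\{i,j,j'\}\}$ is a polygon in the plane
\[
|u_i|\,x_i=|u_j|\,x_j+|u_{j'}|\,x_{j'},
\]
and $w,\zero,w'$ are consecutive on its boundary, which is a convex cycle. Each edge of $F$ is cut out by one of the six equations $x_l=0$ or $x_l=1$ with $l\in\{i,j,j'\}$. The equation $x_i=0$ cuts out only the point $\zero$. If $w$ is non-simple, then $|u_i|=|u_j|$, and $x_j=1$ cuts out only the point $w$. The same holds for $w'$ and $x_{j'}=1$. So $F$ has at most $6-1-(2-s)=3+s$ edges.

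\medskip
$(\Rightarrow)$ Suppose that $i,j,i',j'$ are all distinct and that a cycle $Z$ as in Definition~\ref{def:link} exists. It is not a triangle, because $|D(w,w')|=4$. Hence $s\geq1$, and we may assume that $w$ is simple. Let $p\neq\zero$ be the other neighbor of $w$ on $Z$. We claim that
\begin{equation}\label{eq:support}
\{i,j\}\subset\supp(p)\qquad\text{and}\qquad|\supp(p)|=3 .
\end{equation}
Indeed, one of $w_i,w_j$ lies strictly between $0$ and $1$, so $D(w,p)$ contains $i$ or $j$. As $|D(w,p)|\le2$, the support of $p$ has at most one element outside $\{i,j\}$. If it had at most two elements in all, then Lemma~\ref{lem:edge} would give $p\sim\zero$, whereas $Z$ is induced. This proves \eqref{eq:support}.

If $Z=(\zero,w,p,w')$, then $w'\in F(\zero,p)$ by Lemma~\ref{lem:convex}. So $\supp(p)$ also contains $i'$ and $j'$, contrary to \eqref{eq:support}.

Therefore $Z=(\zero,w,p,q,w')$ and $s=2$, so the claim applies to $q$ too: $\supp(q)$ has three elements and contains $\{i',j'\}$. The supports of $p$ and $q$ are thus distinct $3$-sets. Their symmetric difference lies in $D(p,q)$, which has at most two elements. Hence
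\[
D(p,q)=\{l,l'\}\quad\text{with}\quad l\in\supp(p)\setminus\supp(q),\quad l'\in\supp(q)\setminus\supp(p),
\]
and $p$ and $q$ both equal $1$ on the two indices common to their supports. The union of the supports has four elements, so it is $\{i,j,i',j'\}$. In particular, $l\in\{i,j\}$ and $l'\in\{i',j'\}$.

From $\langle u,p-q\rangle=0$ we get $u_lp_l=u_{l'}q_{l'}$, so $u_l$ and $u_{l'}$ have the same sign. By symmetry, assume that $l=j$ and $l'=j'$. Then
\[
p=e_i+e_{i'}+p_je_j,\qquad\text{and so}\qquad |u_{i'}|<|u_i|+|u_{i'}|=p_j|u_j|\le|u_j| .
\]
Consequently the $i'$-th coordinate of $y_{i'j}$ equals $1$, and $D(p,y_{i'j})=\{i,j\}$. So $y_{i'j}$ is a common neighbor of $\zero$ and $p$. It does not lie on $Z$, since the only neighbors of $\zero$ on $Z$ are $w$ and $w'$. This contradicts the convexity of $Z$.
\end{proof}

\section{Reconstruction theorem for cube slices}\label{sec:reconstruction}

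\subsection{The cube factor}

The $c$ coordinates with $u_k=0$ split off a factor $[0,1]^c$ from $P$. We now find $c$ in the graph. For a non-simple vertex $v$, let $T(v)$ be the set of non-simple neighbors $w$ of $v$ such that the edge $[v,w]$ lies in no triangle of $G(P)$.

\begin{proposition}\label{prop:factor}
For every non-simple vertex $v$ of $P$,
\[
c=\begin{cases}|T(v)| & \text{if the graph } L(v)-T(v) \text{ is regular},\\ |T(v)|-1 & \text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
Take $v=\zero$. For $k\in C$, the vertex $e_k$ is non-simple, and by Lemma~\ref{lem:edge} it is adjacent to no other neighbor of $\zero$. So $e_k\in T(v)$.

Suppose that $y_{ij}\in T(v)$. Then $|u_i|=|u_j|$ by Lemma~\ref{lem:local}. If some $l\in B\setminus\{j\}$ had $|u_l|\ge|u_i|$, then $y_{ij}$ and $y_{il}$ would both have $i$-th coordinate $1$, and would form a triangle with $\zero$. The same argument excludes $l\in A\setminus\{i\}$ with $|u_l|\geq|u_j|$. Hence $|u_i|=|u_j|>|u_l|$ for all $l\neq i,j$, and at most one pair $(i,j)$ has this property.

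By Proposition~\ref{prop:link}, two cases remain. Either $|T(v)|=c$ and $L(v)-T(v)$ is the regular graph $K_a\cart K_b$, or $|T(v)|=c+1$ and $L(v)-T(v)$ is $K_a\cart K_b$ with one vertex removed. As $a,b\geq2$, the removed vertex is adjacent to some of the others but not to all, so the latter graph is not regular.
\end{proof}

\begin{example}\label{ex:factor}
The slice of $[0,1]^5$ by $10x_1-10x_2+x_3-x_4=0$ is taken from~\cite[Section~6.2]{BCGMP}. Here $T(\zero)=\{e_5,y_{12}\}$, and $L(\zero)-T(\zero)$ is the path $y_{14},y_{34},y_{32}$. The path is not regular, and indeed $c=1$.
\end{example}

\subsection{Reconstructing cube slices from their graph}

When there is no cube factor, truncation leads to a simple polytope.

\begin{proposition}\label{prop:truncate}
Let $P$ and $P'$ be non-simple cube slices whose normal vectors have no zero entries. Then every isomorphism $\varphi\colon G(P)\to G(P')$ extends to an isomorphism of face lattices.
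\end{proposition}

\begin{proof}
Near a non-simple vertex $v=\zero$, the slice $P$ agrees with the cone $\{x\geq 0\mid\langle u,x\rangle=0\}$. Since $C=\varnothing$, this is the cone over the product of two simplices
\[
\Bigl\{x\geq0 \Bigm| \sum_{i\in A}|u_i|\,x_i=1,\ \sum_{j\in B}|u_j|\,x_j=1\Bigr\},
\]
whose vertex $e_i/|u_i|+e_j/|u_j|$ lies on the ray through $y_{ij}$. So the vertex figure at $v$ is a simple $(d-2)$-polytope, and by Proposition~\ref{prop:link} its graph is $L(v)$.

Let $\widehat P$ be obtained from $P$ by truncating all non-simple vertices. Its graph arises from $G(P)$ by replacing each non-simple vertex $v$ with a copy of $L(v)$, and attaching each edge $[v,w]$ to the vertex $w$ of that copy. All degrees are now $d-1$, so $\widehat P$ is simple. Define $\widehat P'$ in the same way. The map $\varphi$ preserves non-simple vertices and linked pairs, so it lifts to an isomorphism $\widehat\varphi\colon G(\widehat P)\to G(\widehat P')$. By Theorem~\ref{thm:BM}, $\widehat\varphi$ matches the vertex sets of the facets of $\widehat P$ with those of $\widehat P'$.

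Now contract each copy of $L(v)$ back to $v$, in both graphs. This turns $\widehat\varphi$ into $\varphi$. The vertex sets of the facets created by truncation become single points. Those of the other facets become the vertex sets of the facets of $P$ and $P'$, which are not single points because a non-simple polytope has dimension at least $3$. Hence $\varphi$ preserves vertex-facet incidences, and these determine the face lattice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ and $P'$ be cube slices with isomorphic graphs. By Proposition~\ref{prop:simple}, both are simple or neither is. In the first case, Theorem~\ref{thm:BM} applies. In the second case, apply Proposition~\ref{prop:factor} at a non-simple vertex of $P$ and at its image in $P'$. It shows that the two normal vectors have the same number $c$ of zero entries. After permuting coordinates,
\[
P=Q\times[0,1]^c\qquad\text{and}\qquad P'=Q'\times[0,1]^c,
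\]
where $Q$ and $Q'$ are non-simple cube slices whose normal vectors have no zero entries. Theorem~\ref{thm:cancel} gives $G(Q)\cong G(Q')$, and Proposition~\ref{prop:truncate} gives $Q\cong Q'$. Therefore $P\cong P'$.
\end{proof}

\begin{remark}
If $P$ is simple or $c=0$, then nothing is cancelled, and the proof shows that $P$ is labeled class reconstructible among all cube slices. This stronger property fails for the slice in Example~\ref{ex:factor}, as shown in~\cite[Section~6.2]{BCGMP}.
\end{remark}

\section{Generalizations and future work}\label{sec:future}

Class reconstructibility fails for slices of general simple polytopes, and it is left open in~\cite[Section~7]{BCGMP} for slices of products of simplices. The proof above does not carry over directly to the latter family, because Lemma~\ref{lem:convex} already fails for slices of a simplex. The hyperplane $x_1+x_2=x_3+x_4$ cuts $\conv(e_1,\dots,e_5)$ in a square pyramid, whose apex is a common neighbor of two opposite vertices of the base.

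\end{document}
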